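\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cV}{{\cal V}}
\newcommand{\bn}{{\bm n}}
\newcommand{\bmm}{{\bm m}}

\begin{document}

\title{Genuine $N$-partite entanglement via concurrent downconversion, without linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an optical parametric oscillator in which concurrent downconversion couples $N$ modes along the edges of any connected graph. Working with the full nonlinear master equation, we prove that the steady-state output is genuinely $N$-partite entangled, for any strength of the nonlinearity and any nonzero detection efficiencies. For symmetric devices, including rings of any length, this holds at every nonzero pump amplitude, whether below, at or above threshold. For arbitrary parameters it holds apart from at most a discrete set of pump amplitudes. The proof rests on an exact high-frequency law for the output moments of all orders. For the four-mode ring we also give a homodyne criterion, and a rigorous bound showing that it is violated by more than 5~dB at threshold for a standard set of parameters.
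\end{abstract}

\maketitle

\section{Introduction}

Multipartite entangled light is a basic resource for continuous-variable quantum information, and a single optical parametric oscillator (OPO) with concurrent nonlinearities is a compact way of producing it \cite{pfister,bradley}. Midgley, Bradley, Pfister and Olsen \cite{midgley} considered four modes coupled in a ring by four pumps. They linearized the fluctuations and found violations of the van Loock-Furusawa (VLF) inequalities \cite{vlf} on both sides of threshold, noting that the method fails close to it. Later work treated cluster states \cite{cluster} and large numbers of modes above threshold \cite{shah}. Experiments have entangled sixty modes of one OPO below threshold \cite{chen} and six above it \cite{barbosa}.

Two gaps separate a calculation of this type from a proof of genuine multipartite entanglement (GME). The first is that violating the VLF inequalities excludes each bipartition separately, but does not exclude mixtures of states that are separable across different bipartitions \cite{teh}. Stronger variance criteria are known \cite{hyllus,teh,svl15,minimal}. For Gaussian states this gap was recently closed by Yang et al.~\cite{yang} and by Shchukin and van Loock \cite{svl26}, who proved the conjecture \cite{conj} that inseparability across every bipartition implies GME. Reference~\cite{svl26} also covers states whose two-mode marginals, along a connected graph, are sufficiently close to entangled Gaussian states.

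The second gap is that the Gaussian description is itself an approximation. It breaks down near threshold and for strong nonlinearities, and above threshold it can be spoiled by phase diffusion \cite{cluster}. The closest results beyond it concern a single downconversion process. They include the intracavity steady state with the pump adiabatically eliminated \cite{kher}, expansions and simulations near threshold \cite{dechoum}, and GME in lossless three-wave mixing \cite{hillery26}. We know of no proof of GME for the output of the driven, damped, fully nonlinear multimode oscillator.

In this work we give such a proof. We show that the output is genuinely $N$-partite entangled for every $N$, every connected coupling graph, all nonzero nonlinearities and damping rates, and all nonzero efficiencies. At most a discrete set of values of the overall pump amplitude is excluded. For symmetric devices, among them those of Refs.~\cite{bradley,midgley}, only zero pumping is excluded. No Gaussian property is assumed.

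Section~\ref{sec:sys} defines the model and Section~\ref{sec:crit} derives two criteria for GME. Section~\ref{sec:ss} shows that the steady state is unique and that its mean pump fields do not vanish. Section~\ref{sec:out} finds the output moments and proves the main result. Section~\ref{sec:four} returns to the four-mode ring and bounds the size of the violation up to and including threshold.

\section{System and Hamiltonian}
\label{sec:sys}

Take a connected graph on $N\ge2$ vertices, without loops or repeated edges. Each vertex $i$ carries a low-frequency cavity mode $a_i$, and each edge $e=\{i,j\}$ carries a pump mode $b_e$. In the rotating frame, with all modes resonant, the Hamiltonian is ${\cal H}=i\hbar\Lambda$, where
\begin{equation}
\Lambda=\sum_{e=\{i,j\}}\left(\chi_e b_e a_i^\dagger a_j^\dagger+s\epsilon_e b_e^\dagger\right)-\text{H.c.}
\end{equation}
The nonlinearities $\chi_e$ are positive, the $\epsilon_e$ are nonzero complex amplitudes, and the real number $s$ sets the overall pump level. The master equation is
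\begin{equation}
\dot\rho=\cL\rho=[\Lambda,\rho]+\sum_i\kappa_i{\cal D}[a_i]\rho+\sum_e\gamma_e{\cal D}[b_e]\rho ,
\label{master}
\end{equation}
with ${\cal D}[o]\rho=2o\rho o^\dagger-o^\dagger o\rho-\rho o^\dagger o$ and $\kappa_i,\gamma_e>0$.

We call the device \emph{symmetric} if $\chi_e$, $\epsilon_e$, $\gamma_e$ and $\kappa_i$ do not depend on their labels, and any edge can be mapped to any other by a symmetry of the graph. Examples are rings, stars, complete graphs and periodic $L\times L$ square lattices.

Party $i$ receives the field $a_i^{\rm out}=\sqrt{2\kappa_i}\,a_i-a_i^{\rm in}$ with efficiency $0<\eta_i\le1$, and selects the single temporal mode
\begin{equation}
A_i=\sqrt{\eta_i}\int f(t)\,a_i^{\rm out}(t)\,dt+\sqrt{1-\eta_i}\,a_i^{\rm vac}.
\label{mode}
\end{equation}
Here $f$ is real with $\int f^2dt=1$, and $a_i^{\rm vac}$ is a vacuum mode. The efficiency includes both escape and detection losses. The cavity is in its steady state and the pump outputs are discarded.

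\section{Multipartite Entanglement Criteria}
\label{sec:crit}

A cut $S|\bar S$ is an unordered division of the parties into two nonempty groups. A state is biseparable if it is a mixture, possibly continuous \cite{hsw}, of states that each factorize across some cut. Otherwise it has GME.

\subsection{A criterion independent of loss}

For a vector $\bn$ of nonnegative integers write $A^{\bn}=\prod_iA_i^{n_i}$, $|\bn|=\sum_in_i$ and $\bn!=\prod_in_i!$. Let $\bn_S$ agree with $\bn$ on $S$ and vanish elsewhere, and set $G_S=\av{A^{\dagger\bn_S}A^{\bn_S}}\ge0$. A state that factorizes across $S|\bar S$ has
\begin{equation}
|\av{A^{\bn}}|=|\av{A^{\bn_S}}|\,|\av{A^{\bn_{\bar S}}}|\le\sqrt{G_SG_{\bar S}}.
\end{equation}
In a mixture, the Cauchy-Schwarz inequality bounds the total contribution of the components belonging to one cut by the same expression, evaluated in the whole state. Every biseparable state with $\av{A^{\bn}}\ne0$ therefore obeys
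\begin{equation}
W_{\bn}\equiv\frac{\sum_{S|\bar S}\sqrt{G_SG_{\bar S}}}{|\av{A^{\bn}}|}\ge1 .
\label{W}
\end{equation}
This is the Hillery-Zubairy inequality \cite{hz}, summed over cuts in the manner of Refs.~\cite{gs,huber,wolk}. Its numerator and denominator are both proportional to $\prod_i\eta_i^{n_i/2}$, so $W_{\bn}$ does not depend on the efficiencies.

\subsection{A homodyne criterion for four modes}

Let $X_i=A_i+A_i^\dagger$ and $Y_i=-i(A_i-A_i^\dagger)$, and define
\begin{align}
u&=\tfrac12(X_1-X_2+X_3-X_4),\nonumber\\
v&=\tfrac12(Y_1+Y_2+Y_3+Y_4),\qquad I=\tfrac12\av{u^2+v^2},\nonumber\\
n_\perp&=\tfrac12\sum_{i=1,2}\av{(A_i-A_{i+2})^\dagger(A_i-A_{i+2})}.
\end{align}
The vacuum has $I=1$ and $n_\perp=0$. Following the general approach of Refs.~\cite{hyllus,svl15}, consider for $w>0$ the positive quadratic form
\begin{align}
O_w&=u^2+v^2+\frac w2\sum_{i=1,2}\left[(X_i-X_{i+2})^2+(Y_i-Y_{i+2})^2\right]\nonumber\\
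&\equiv\bm X^TP\bm X+\bm Y^TQ\bm Y ,
\end{align}
whose mean is $2I+4w(1+n_\perp)$.

Subtracting the mean quadratures can only lower $\av{O_w}$. In a product state the terms joining $S$ to $\bar S$ then vanish. Each remaining block is bounded below by its ground-state energy $2E_S$, where $E_S=\Tr(P_SQ_S)^{1/2}$ and $P_S,Q_S$ are the submatrices on $S$. With $x=(1+2w)/4$ one finds
\begin{align}
E_{1}&=x, & E_{234}&=w+\sqrt{x^2+w/2},\nonumber\\
E_{13}&=2x, & E_{12}&=\sqrt{w(1+w)} .
\end{align}
In $E_{234}$ the difference of modes 2 and 4 contributes $w$, and on the other two modes $P_SQ_S$ has trace $x^2$ and determinant $w^2/16$. All other subsets follow by symmetry.

For the cuts $1|234$, $12|34$ and $13|24$, the sum $E_S+E_{\bar S}$ falls short of $2w+1$ by at most $1/(2w+2)$, $1/(4w+1)$ and $0$, respectively. Hence $I\ge1-2wn_\perp-1/(2w)$ for every cut, and by linearity for every biseparable state. Optimizing over $w$ gives
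\begin{equation}
I+2\sqrt{n_\perp}\ge1 .
\label{hom}
\end{equation}
A violation of either Eq.~(\ref{W}) or Eq.~(\ref{hom}) proves GME.

\section{Steady State of the Full Master Equation}
\label{sec:ss}

In place of a linear stability analysis we use a Lyapunov estimate, a standard tool for unbounded master equations \cite{cf,gmr}.

\subsection{Stability}

The cubic interaction conserves
\begin{equation}
K=\sum_ia_i^\dagger a_i+2\sum_eb_e^\dagger b_e .
\end{equation}
For $\theta>0$, let ${\cal B}_\theta$ be the Banach space of operators $B$ with finite norm $\|B\|_\theta=\|e^{\theta K}Be^{\theta K}\|_{\rm tr}$. We call $B$ \emph{regular} if it lies in every ${\cal B}_\theta$, and a vector regular if its projector is. Multiplication by a polynomial in the mode operators is bounded from ${\cal B}_{\theta'}$ to ${\cal B}_\theta$ for $\theta'>\theta$, so it preserves regularity. Below, $k$, $k'$ and $C$ are positive constants that depend on $\theta$ and the parameters, but not on time.

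In $\cL^\dagger(e^{2\theta K})$ the damping terms contribute at most $-k'Ke^{2\theta K}$. The drive contributes
\begin{equation}
2s\sinh(2\theta)\,e^{\theta K}\sum_e(\epsilon_eb_e^\dagger+\epsilon_e^*b_e)\,e^{\theta K}.
\end{equation}
Since $\pm(\epsilon b^\dagger+\epsilon^*b)\le\alpha b^\dagger b+|\epsilon|^2/\alpha$ for every $\alpha>0$, damping dominates at large $K$, and
\begin{equation}
\cL^\dagger(e^{2\theta K})\le-k(1+K)e^{2\theta K}+C .
\label{lyap}
\end{equation}

The same inequality holds, with the same constants, when $\Lambda$ is projected onto the finite-dimensional space $K\le l$. The generators with cutoffs $l'>l$ differ on that space only through the drive acting on the levels $K\ge l-1$. By Duhamel's formula and Eq.~(\ref{lyap}) at $\theta+1$, their solutions differ in ${\cal B}_\theta$ by $O(t\sqrt l\,e^{-l})$. The limit $l\to\infty$ thus defines a completely positive, trace-preserving semigroup $e^{\cL t}$, which solves Eq.~(\ref{master}) in every norm for regular initial data.

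Integrating Eq.~(\ref{lyap}) gives, for $B\ge0$,
\begin{equation}
\|e^{\cL t}B\|_\theta\le e^{-kt}\|B\|_\theta+C\Tr B .
\label{decay}
\end{equation}
We also integrate it against $e^{-t}$, and introduce the resolvent $\cR=\int_0^\infty e^{-t}e^{\cL t}dt$. Splitting $e^{\theta K}Be^{\theta K}$ into four positive parts, we obtain for all $B\in{\cal B}_\theta$
\begin{align}
\|e^{\cL t}B\|_\theta&\le C\|B\|_\theta,\label{bdd}\\
\|(1+K)^{1/2}(\cR B)(1+K)^{1/2}\|_\theta&\le C\|B\|_\theta .\label{gain}
\end{align}
As $(1+K)^{-1/2}$ is compact, Eq.~(\ref{gain}) shows that $\cR$ is a compact map on ${\cal B}_\theta$. From $\cL\cR=\cR-1$ we also have
\begin{equation}
\int_0^te^{\cL t'}(1-\cR)B\,dt'=(1-e^{\cL t})\cR B .
\label{cob}
\end{equation}

\subsection{Existence and uniqueness}

The range of $1-\cR$ contains only traceless operators. By the Fredholm alternative its kernel is nontrivial, and by Eq.~(\ref{cob}) the kernel consists of stationary operators. The Hermitian parts of a stationary operator are stationary. So are their positive and negative parts, because the evolution is positive and preserves the trace. A steady state $\rho$ therefore exists.

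Every steady state is regular. To see this, let $\rho_l$ be its projection onto $K\le l$. Applying Eq.~(\ref{decay}) to $\rho_l$ with $t\to\infty$ gives, for any number $\alpha>0$,
\begin{equation}
\Tr[\min(e^{2\theta K},\alpha)\rho]\le C+\alpha\|\rho-\rho_l\|_{\rm tr}.
\end{equation}
Now let $l\to\infty$ and then $\alpha\to\infty$.

For uniqueness we adapt the invariant-subspace argument known in finite dimensions \cite{schirmer}. If there were two steady states, the positive and negative parts of their difference would give steady states $\rho_1,\rho_2$ with orthogonal support projectors $\Pi_1,\Pi_2$. A state supported in $\Pi_j$ stays there, since it is a limit of positive operators bounded by multiples of $\rho_j$. For a regular vector $\psi=\Pi_j\psi$, the initial rate of leaving $\Pi_j$ must then vanish:
\begin{equation}
\sum_i\kappa_i\|(1-\Pi_j)a_i\psi\|^2+\sum_e\gamma_e\|(1-\Pi_j)b_e\psi\|^2=0 .
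\end{equation}
By induction, every product of annihilation operators keeps $\psi$ in $\Pi_j$.

Choose eigenvectors $\psi_j$ of $\rho_j$ with nonzero eigenvalues. They are regular, so $\langle\psi_2|O|\psi_1\rangle=0$ for every normally ordered monomial $O$. Exponential series in annihilation operators converge on regular vectors, so the same holds for every displacement operator. The characteristic function of $|\psi_1\rangle\langle\psi_2|$ would then vanish identically, which is impossible. Thus $\rho$ is unique, and every stationary operator is a multiple of it.

Now define ${\cal M}B=(1-\cR)B+(\Tr B)|0\rangle\langle0|$. This map is the identity plus a compact map, and it preserves the trace. Its kernel consists of traceless stationary operators and so is trivial. Hence ${\cal M}$ has a bounded inverse. A traceless $B$ equals $(1-\cR){\cal M}^{-1}B$, and Eqs.~(\ref{bdd}) and (\ref{cob}) give
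\begin{equation}
\Big\|\int_0^te^{\cL t'}B\,dt'\Big\|_\theta\le C\|B\|_\theta\qquad(\Tr B=0).
\label{erg}
\end{equation}

\subsection{Mean pump fields}
\label{sec:beta}

Let $\beta_e=\av{b_e}$ be the exact steady-state pump amplitudes, and let $\Phi_e=\chi_e\,{\rm Re}\av{b_ea_i^\dagger a_j^\dagger}$. Stationarity of the photon numbers gives
\begin{align}
\kappa_i\av{a_i^\dagger a_i}&=\sum_{e\ni i}\Phi_e,\label{flux1}\\
s\,{\rm Re}(\epsilon_e^*\beta_e)&=\gamma_e\av{b_e^\dagger b_e}+\Phi_e .\label{flux2}
\end{align}
In a symmetric device, uniqueness makes all edges equivalent, so $\Phi_e\ge0$ by Eq.~(\ref{flux1}). If the right side of Eq.~(\ref{flux2}) vanished, every mode would be empty. The vacuum is not stationary for $s\ne0$, and therefore
\begin{equation}
s\,{\rm Re}(\epsilon_e^*\beta_e)>0\qquad\text{(symmetric, $s\ne0$)}.
\label{betapos}
\end{equation}

For general parameters we use analyticity in $s$. The map ${\cal P}=\partial\cL/\partial s$ is linear in the mode operators, so ${\cal P}\cR$ is bounded by Eq.~(\ref{gain}). For $s'$ near $s$ the resolvent identity gives
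\begin{equation}
\cR_{s'}=\cR_s\left[1-(s'-s){\cal P}\cR_s\right]^{-1}.
\end{equation}
It follows that $\cR$, $\rho={\cal M}^{-1}(|0\rangle\langle0|)$ and $\beta_e$ are real-analytic functions of $s$ on the whole real line.

To first order in $s$, the equation $\cL\rho=0$ is solved by $\rho=|0\rangle\langle0|+s(|\xi\rangle\langle0|+\text{H.c.})$, where
\begin{align}
|\xi\rangle&=\sum_e\xi_e\Big(b_e^\dagger+\frac{\chi_e}{\kappa_i+\kappa_j}a_i^\dagger a_j^\dagger\Big)|0\rangle,\nonumber\\
\xi_e&=\frac{\epsilon_e}{\gamma_e+\chi_e^2/(\kappa_i+\kappa_j)} .
\end{align}
This solution is unique, since no nonzero traceless operator is stationary. Thus $d\beta_e/ds=\xi_e\ne0$ at $s=0$. Each $\beta_e$ is analytic and not identically zero, so it has only finitely many zeros in any bounded interval of $s$.

\section{Output Correlations}
\label{sec:out}

\subsection{Exact high-frequency moments}

We choose the sideband filter
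\begin{equation}
f(t)=\sqrt{2/T}\cos\Omega t,\qquad0\le t\le T,
\label{filter}
\end{equation}
with $\Omega$ a positive multiple of $2\pi/T$. Its integral $F(t)=\sqrt{2/T}\,\Omega^{-1}\sin\Omega t$ vanishes at both ends of the interval.

For vacuum inputs, normally ordered output correlations equal the time- and normally ordered intracavity correlations, with a factor $\sqrt{2\kappa_i}$ for each field \cite{gc}. Together with the quantum regression theorem, this says that
\begin{equation}
{\cal Z}\equiv\sum_{\bmm,\bn}\frac{\mu^{\bmm}\lambda^{\bn}}{\bmm!\,\bn!}\av{A^{\dagger\bmm}A^{\bn}}=\Tr B(T),
\end{equation}
where $\dot B=[\cL+f(t){\cal C}]B$, $B(0)=\rho$, and
\begin{equation}
{\cal C}B=\sum_i\ell_i(\lambda_ia_iB+\mu_iBa_i^\dagger),\qquad\ell_i=\sqrt{2\eta_i\kappa_i}.
\end{equation}
These are identities of formal power series in $\lambda$ and $\mu$. Each coefficient of $B$ is a regular operator, and convergence of the series is not needed.

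Substitute $B=e^{F{\cal C}}\tilde B$. Then $\tilde B=B$ at $t=0$ and $t=T$, and $\tilde B$ evolves with the generator $e^{-F{\cal C}}\cL e^{F{\cal C}}$. The conjugation replaces $a_i^\dagger$ by $a_i^\dagger-F\ell_i\lambda_i$ where it multiplies from the left, and $a_i$ by $a_i-F\ell_i\mu_i$ where it multiplies from the right. Nothing else changes, so that exactly
\begin{equation}
e^{-F{\cal C}}\cL e^{F{\cal C}}=\cL+F\cV_1+F^2\cV_2 .
\end{equation}
Here $\cV_1$ is linear in $(\lambda,\mu)$ and polynomial in the mode operators, while
\begin{equation}
\cV_2B=\sum_{e}\chi_e\ell_i\ell_j\left(\lambda_i\lambda_j\,b_eB+\mu_i\mu_j\,Bb_e^\dagger\right).
\end{equation}

Expand $\tilde B(T)$ in a Dyson series about $\cL$. The part ${\cal Z}_p$ of degree $p$ in $(\lambda,\mu)$ is a finite sum of time-ordered integrals, each with prefactor $(2/T)^{p/2}\Omega^{-p}$. Each integrand is a continuous function independent of $\Omega$, multiplied by $\sin\Omega t_j$ for every insertion of $\cV_1$ and by $\sin^2\Omega t_j$ for every insertion of $\cV_2$.

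Let $\Omega\to\infty$ at fixed $T$. By the Riemann-Lebesgue lemma, every integral containing $\cV_1$ tends to zero, and in the others each $\sin^2$ may be replaced by $1/2$. Hence $\Omega^p{\cal Z}_p\to0$ for odd $p$, and
\begin{align}
\lim_{\Omega\to\infty}\Omega^{2r}{\cal Z}_{2r}&=\frac1{T^r}\int_{0<t_1<\dots<t_r<T}d^rt\nonumber\\
&\quad\times\Tr\big[\cV_2e^{\cL(t_r-t_{r-1})}\cdots e^{\cL(t_2-t_1)}\cV_2\rho\big].
\label{fixedT}
\end{align}

To evaluate this for large $T$, define
\begin{equation}
\varphi(\lambda)=\sum_e\chi_e\ell_i\ell_j\beta_e\lambda_i\lambda_j,\qquad
e^{\varphi(\lambda)}=\sum_{\bn}\frac{h_{\bn}\lambda^{\bn}}{\bn!},
\end{equation}
and let $\bar\varphi$ have the complex conjugate coefficients. Then $\cV_2\rho=[\varphi(\lambda)+\bar\varphi(\mu)]\rho+B_0$, with $B_0$ regular and traceless.

In the $B_0$ term of Eq.~(\ref{fixedT}), the integral over $t_1$ is bounded by Eq.~(\ref{erg}), and the later factors are bounded by Eq.~(\ref{bdd}). This term is therefore $O(1/T)$. In the other term the second $\cV_2$ acts on $\rho$, and we repeat the argument with the integral over $t_2$ at fixed values of the other times, and so on. At the last insertion $B_0$ drops out of the trace. The result is $[\varphi(\lambda)+\bar\varphi(\mu)]^r/r!+O(1/T)$. Comparing coefficients,
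\begin{equation}
\lim_{T\to\infty}\lim_{\Omega\to\infty}\Omega^{|\bmm|+|\bn|}\av{A^{\dagger\bmm}A^{\bn}}=h_{\bmm}^*h_{\bn}.
\label{tail}
\end{equation}
For second moments the limit over $T$ is unnecessary.

However complicated the intracavity state is, these leading moments depend on it only through the mean pump fields. They are the moments of pairs created independently along the edges. The situation resembles Tan's relations for cold gases, in which a high-momentum tail is fixed by one local expectation value \cite{tan}.

\subsection{Genuine $N$-partite entanglement}

Suppose that every $\beta_e$ is nonzero. We construct an $\bn$ such that
\begin{equation}
h_{\bn}\ne0,\qquad h_{\bn_S}h_{\bn_{\bar S}}=0\quad\text{for every cut}.
\label{goal}
\end{equation}

Begin with a set $U$ containing one vertex. As long as some vertex is neither in $U$ nor adjacent to it, add to $U$ a vertex at distance exactly two from $U$. No two vertices of the final set are adjacent. Each added vertex shares a neighbor with an earlier one, and every vertex outside $U$ has a neighbor in $U$. The edges that meet $U$ therefore connect all $N$ vertices. Let $\varphi_0$ be the part of $\varphi$ belonging to these edges.

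Assign the charge $\tau_i=1$ to vertices in $U$ and $\tau_i=-1$ to the others. Put $q_S(\bn)=\sum_{i\in S}\tau_in_i$, and let $q(\bn)$ be the sum over all vertices. The monomials of $\varphi_0$ have total charge $0$, and those of $\varphi-\varphi_0$ have charge $-2$. Consequently
\begin{equation}
h_{\bn}=0\quad\text{whenever}\quad q(\bn)>0,
\label{charge}
\end{equation}
and the part of $e^\varphi$ with zero charge is $e^{\varphi_0}$.

Choose one side $S$ of each cut. The operator $D_S=\sum_{i\in S}\tau_i\lambda_i\,\partial/\partial\lambda_i$ multiplies $\lambda^{\bn}$ by $q_S(\bn)$. Up to signs, $D_S\varphi_0$ consists of the terms of $\varphi_0$ whose edges cross the cut, so it is nonzero by connectedness. Applying all of these operators to $e^{\varphi_0}$ gives
\begin{equation}
\sum_{q(\bn)=0}\frac{h_{\bn}\lambda^{\bn}}{\bn!}\prod_Sq_S(\bn)
=\Big[\prod_S(D_S\varphi_0)+\cdots\Big]e^{\varphi_0},
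\end{equation}
where the omitted terms form a polynomial of lower degree.

A product of nonzero polynomials is nonzero, so the bracket is a nonzero polynomial of degree $2^N-2$. Its terms of lowest degree must appear on the left. Hence there is an $\bn$ with $|\bn|\le2^N-2$, $h_{\bn}\ne0$, $q(\bn)=0$, and $q_S(\bn)\ne0$ for every cut. Since $q_{\bar S}(\bn)=-q_S(\bn)$, one of $\bn_S$ and $\bn_{\bar S}$ has positive charge. Equation~(\ref{charge}) now gives Eq.~(\ref{goal}). For example, $\bn=(2,1,1)$ works for the triangle, and $\bn=(2,1,2,3)$ for the symmetric ring of four modes.

We insert Eq.~(\ref{tail}) into Eq.~(\ref{W}), after multiplying numerator and denominator by $\Omega^{|\bn|}$. For large $T$ the denominator has a nonzero limit as $\Omega\to\infty$, and
\begin{equation}
\lim_{T\to\infty}\lim_{\Omega\to\infty}W_{\bn}
=\frac{\sum_{S|\bar S}|h_{\bn_S}h_{\bn_{\bar S}}|}{|h_{\bn}|}=0 .
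\end{equation}
In particular $W_{\bn}<1$ for some finite $T$ and $\Omega$. With Section~\ref{sec:beta}, this proves our main result.

\medskip
\noindent\textbf{Theorem.} \emph{Fix any connected graph, any $\chi_e,\gamma_e,\kappa_i>0$ and any $\epsilon_e\ne0$. For all $s$ outside a set that is finite in every bounded interval, there are finite $T$ and $\Omega$ such that the steady-state output modes defined by Eqs.~(\ref{mode}) and (\ref{filter}) are genuinely $N$-partite entangled. The same $T$ and $\Omega$ serve for all efficiencies $\eta_i>0$. For a symmetric device the conclusion holds for every $s\ne0$.}

\section{Output Fluctuations of the Four-Mode Ring}
\label{sec:four}

We now specialize to the symmetric ring of Ref.~\cite{midgley}, numbering its low-frequency modes cyclically from 1 to 4. We set $s\epsilon_e=\epsilon>0$ and $\eta_i=\eta$. The classical threshold is $\epsilon_c=\gamma\kappa/2\chi$.

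\subsection{Arbitrary pump amplitude}

Define $c_\pm=(a_1\pm a_3)/\sqrt2$ and $d_\pm=(a_2\pm a_4)/\sqrt2$. The pump modes form a $2\times2$ array, with rows labeled by modes 1 and 3 and columns by modes 2 and 4. Applying the same rotation to both labels gives
\begin{equation}
\Lambda=\chi\sum_{j,j'=\pm}b_{jj'}c_j^\dagger d_{j'}^\dagger+2\epsilon b_{++}^\dagger-\text{H.c.},
\end{equation}
and leaves the form of the damping unchanged.

If the five modes carrying a minus label are empty, they remain empty. The other three modes have a steady state, by Section~\ref{sec:ss} with $N=2$, and by uniqueness it gives the steady state of the ring. In the steady state the eight-mode device is therefore exactly one nondegenerate OPO, with each output divided on a balanced beamsplitter. In particular $n_\perp=0$ for every filter, and by Eq.~(\ref{hom}) any value $I<1$ proves GME. That dividing nonclassical light on beamsplitters can produce GME is known from Refs.~\cite{teh,vs}.

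Let $Z=(A_1+A_3-A_2^\dagger-A_4^\dagger)/\sqrt2$, so that $I=\av{Z^\dagger Z}$. Equation~(\ref{tail}) gives, for any fixed $T$,
\begin{equation}
I=1-\frac{8\eta\kappa\chi\,{\rm Re}\,\beta}{\Omega^2}+o(\Omega^{-2}),
\end{equation}
where $\beta$ is the common value of the $\beta_e$. Since ${\rm Re}\,\beta>0$ by Eq.~(\ref{betapos}), homodyne variances certify GME at every pump amplitude and every nonzero efficiency.

\subsection{Size of the violation up to threshold}

Let $\sigma=\epsilon/\epsilon_c\le1$. Write $c=c_+$, $d=d_+$ and $b_{++}=2\epsilon/\gamma+\delta$. This exact displacement turns the pump damping into $\gamma{\cal D}[\delta]$ and gives
\begin{equation}
\Lambda=(\sigma\kappa+\chi\delta)c^\dagger d^\dagger-\text{H.c.}
\end{equation}
The operator $z=c-d^\dagger$ obeys the quantum Langevin equation
\begin{equation}
\dot z=-\kappa(1+\sigma)z+\sqrt{2\kappa}\,z^{\rm in}+\chi(\delta d^\dagger-\delta^\dagger c).
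\label{lang}
\end{equation}
Linearization discards the last term. We keep it and bound its size.

Put $J_0=(c^\dagger c+d^\dagger d+1)/2$, $J_x=(cd+c^\dagger d^\dagger)/2$, $n_\delta=\delta^\dagger\delta$ and $M=J_0+n_\delta$. The cubic term conserves $M$, and $J_0-J_x=z^\dagger z/2\ge0$. Stationarity of $\av M$ and $\av\delta$ gives
\begin{equation}
\gamma\av{n_\delta}+\kappa\av{J_0-\sigma J_x}=\frac\kappa2,\qquad\chi\av{cd}=-\gamma\av\delta .
\end{equation}
The first relation yields $\av{n_\delta}\le\kappa/2\gamma$ and $\av{J_0}-\frac12\le|\av{cd}|$. Using the second, together with $|\av\delta|^2\le\av{n_\delta}$ and the symmetry between $c$ and $d$, we find
\begin{equation}
\av{c^\dagger c}=\av{J_0}-\tfrac12\le n_*\equiv\frac1\chi\sqrt{\frac{\gamma\kappa}2}.
\end{equation}

Stationarity of $\av{M^2}$ reads
\begin{align}
2\sigma\kappa\av{\{M,J_x\}}&=2\kappa\av{(2J_0-1)(M-\tfrac14)}\nonumber\\
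&\quad+2\gamma\av{n_\delta(2M-1)}.
\label{M2}
\end{align}
In the number basis $\{J_0,J_x\}$ is a symmetric matrix with nonnegative entries. A row with $J_0=j$ has at most two nonzero entries, bounded by $(j+\frac12)^2$ and $(j-\frac12)^2$. Such a matrix is bounded above by the diagonal matrix of its row sums, so $\{J_0,J_x\}\le2J_0^2+\frac12$. Adding $2n_\delta J_x\le2n_\delta J_0$ gives $\{M,J_x\}\le2MJ_0+\frac12$. With $\sigma\le1$ and $n_\delta^2\ge n_\delta$, Eq.~(\ref{M2}) then yields
\begin{equation}
\av{n_\delta(J_0+\tfrac12)}\le m_*\equiv\frac\kappa{4\gamma}\Big(3n_*+2+\frac\kappa\gamma\Big).
\end{equation}

Write $\|O\|=\av{O^\dagger O}^{1/2}$. By the symmetry between $c$ and $d$, we have $\|\delta d^\dagger\|^2\le m_*$ and $\|\delta^\dagger c\|^2\le m_*+n_*$. The last term of Eq.~(\ref{lang}) thus has norm at most $\kappa\zeta$, where
\begin{equation}
\zeta=\frac\chi\kappa\left(\sqrt{m_*}+\sqrt{m_*+n_*}\right).
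\end{equation}

For any $\nu>0$, take $y(t)=y_0\sin\nu\kappa t$ on $0\le t\le\pi/\nu\kappa$, and use the filter $f=\kappa(1+\sigma)y-\dot y$. Normalization requires $\kappa^2[(1+\sigma)^2+\nu^2]\int y^2dt=1$. For $\eta=1$, integration by parts and Eq.~(\ref{lang}) give
\begin{align}
Z&=\int[\kappa(1-\sigma)y+\dot y]\,z^{\rm in}dt\nonumber\\
&\quad+\sqrt{2\kappa}\,\chi\int y\,(\delta d^\dagger-\delta^\dagger c)\,dt .
\end{align}
The first integral has squared norm $\kappa^2[(1-\sigma)^2+\nu^2]\int y^2dt$. The second term has norm at most $\sqrt{2\kappa}\,\kappa\zeta\int y\,dt$, and $(\int y\,dt)^2=(8/\pi\nu\kappa)\int y^2dt$. Applying the triangle inequality and restoring the loss, we arrive at
\begin{equation}
I\le1-\eta+\eta\,\frac{\big[\sqrt{(1-\sigma)^2+\nu^2}+4\zeta/\sqrt{\pi\nu}\,\big]^2}{(1+\sigma)^2+\nu^2}.
\label{bound}
\end{equation}
Setting $\zeta=0$ recovers the familiar linearized spectrum at frequency $\nu\kappa$.

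The parameters of Ref.~\cite{midgley} are $\gamma=10$, $\kappa=1$ and $\chi=10^{-2}$. They give $n_*<224$, $m_*<17$ and $\zeta<0.2$. Exactly at threshold, the choice $\nu=0.4$ gives
\begin{equation}
I+2\sqrt{n_\perp}<1-0.7\eta .
\end{equation}
For ideal detection this lies more than 5~dB below the biseparable limit. For fixed $\gamma$ and $\kappa$, the choice $\nu=\zeta^{2/3}$ shows that $I=O(\chi^{2/3})$ as $\chi\to0$ at $\sigma=\eta=1$. Unlike the near-threshold expansions of Ref.~\cite{dechoum}, Eq.~(\ref{bound}) is an inequality for the full model. We do not claim that it is tight.

\section{Conclusions and Outlook}

We have proved that concurrent intracavity downconversion produces genuinely $N$-partite entangled output beams in the full quantum theory. The result covers all connected graphs, arbitrary nonlinearity and any loss short of complete loss, and for symmetric devices it covers every nonzero pump amplitude. The mechanism is that the wings of the output spectrum are governed by the mean pump fields alone, and these survive depletion, critical fluctuations and phase diffusion. For the four-mode ring the entanglement can be verified by homodyne detection, with a large violation guaranteed at threshold.

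The general theorem is qualitative. It does not bound the required $T$ and $\Omega$, and in a real cavity $\Omega$ must remain well below the free spectral range for Eq.~(\ref{master}) to apply. The moments in Eq.~(\ref{W}) can be small and of high order, so the number of measurements needed will grow with $N$ and with loss, although $W_{\bn}$ itself is unaffected by loss. Natural next steps are to extend Eq.~(\ref{bound}) above threshold and to larger graphs, and to decide whether GME ever fails at the isolated nonzero pump amplitudes that our proof omits for asymmetric devices.

\end{document}
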